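\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wideand}{\quad\text{ and }\quad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Int}{Int}

\title[Strong cohomological rigidity of Bott quotients]{Strong cohomological rigidity of flips and quotients of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12; Secondary 14M25, 57R19, 14J45}
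\keywords{cohomological rigidity, Bott manifolds, toric flips, circle actions}

\begin{document}
\begin{abstract}
    Let $X$ be a toric manifold obtained from a Bott manifold of dimension at least four by flipping a curve.
    We show that every graded isomorphism between the integral cohomology ring of $X$ and that of an arbitrary toric manifold is induced by a diffeomorphism.
    The same holds for all smooth complete toric quotients of $F\times\C^k$ by $\C^*$, where $F$ is a Bott manifold, $k\ge1$, and the discarded locus has codimension at least three.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{toric manifold} is a smooth complete toric variety.
Masuda and Suh~\cite{MS} asked to what extent its topology is determined by its integral cohomology ring.
Fu, Gong, Ivanov, and Li~\cite{FGIL} have found counterexamples to this \emph{cohomological rigidity problem} in every complex dimension at least four, so the task is now to identify the toric manifolds that are rigid.
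The best one can ask for is \emph{strong} rigidity: every graded ring isomorphism is induced by a diffeomorphism.
This holds for Bott manifolds by Choi--Hwang--Jang~\cite{CHJ}, and in Picard number two by Choi--Park~\cite{CP}.

For Fano varieties, Higashitani--Kurimoto--Masuda~\cite{HKM} proved rigidity in dimension three, and in dimension four apart from one pair $X_{50}$, $X_{57}$.
Choi~\cite{Choi} then showed that these two fourfolds are diffeomorphic.
He observed that each arises from a Bott manifold by flipping a curve, and he carried one particular diffeomorphism of the Bott manifolds across the flips.
In higher dimensions, Higashitani--Tu~\cite{HT} treated Fano generalized Bott manifolds without $\CP^1$-fibers, and Cho~\cite{Cho} treated isomorphisms of toric Fano cohomology rings that preserve the Todd class.

We show that Choi's theorem is an instance of a strong rigidity theorem that needs neither the Fano condition nor a bound on the dimension.
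Let $F$ be a Bott manifold and let $k\geq0$.
Let $\C^*$ act on $F\times\C^k$ through a one-parameter subgroup of the torus of $F$ and by scalar multiplication on $\C^k$.
We call a toric manifold $X$ a \emph{Bott quotient} if $X=O/\C^*$, where $O\subset F\times\C^k$ is a torus-invariant open set on which $\C^*$ acts freely and whose complement has complex codimension at least three.

\begin{theorem}\label{thm:main}
    Let $X$ be a Bott quotient of complex dimension $n\geq3$, and let $X'$ be a toric manifold.
    If $k=0$, assume that $X'$ is also a Bott quotient.
    Then every graded ring isomorphism $H^*(X;\Z)\to H^*(X';\Z)$ is induced by a diffeomorphism $X'\to X$.
\end{theorem}

Bott quotients include all toric bundles of Bott manifolds over $\CP^m$ with $m\geq2$, and they are preserved by toric modifications that are isomorphisms outside codimension three.
They also include the flips of Bott manifolds along curves.

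\begin{corollary}\label{cor:flip}
    Let $X$ be obtained from a Bott manifold of complex dimension $n\geq4$ by the standard flip along an invariant curve.
    For every toric manifold $X'$, every graded ring isomorphism $H^*(X;\Z)\to H^*(X';\Z)$ is induced by a diffeomorphism.
    In particular, every toric manifold with the cohomology ring of $X_{50}$, Fano or not, is orientation-preservingly diffeomorphic to $X_{50}$.
\end{corollary}

Taking $X'=X_{57}$ recovers \cite[Theorem~1.1]{Choi}.
Not every smooth toric Fano variety is a Bott quotient, and we do not settle the rigidity problem for all of them in dimensions above four.

The isotopy argument of \cite{Choi} is tied to one-dimensional centers.
We replace it by an $h$-cobordism between $X$ and $X'$.
This is built from an equivariant refinement of the theorem of \cite{CHJ}, which we prove in Section~\ref{sec:towers}.

\section{The Bott quotients}\label{sec:quotients}

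Let $\Lambda$ be a lattice of rank $s+1$, and put $T=\Hom(\Lambda,S^1)$.
We regard $\Sym\Lambda$ as a ring of polynomial functions on $\Lambda^*\otimes\R$, with $\Lambda$ in degree one.
Given $s$ pairs $(u_j,v_j)$ in $\Lambda$, set
$$
    w_j=u_j+v_j,\qquad \delta_j=u_j-v_j,\qquad Q=\sum_j\Z\, u_jv_j,\qquad R=\Sym\Lambda/(Q).
$$
Thus $w_j^2=\delta_j^2$ in $R$.
Let $Z=(S^3)^s\subset(\C^2)^s$, where $T$ acts on the $j$th coordinates $(\zeta_j,\omega_j)$ with weights $(u_j,v_j)$.
We say that the pairs form a \emph{tower with root $t$} if $t,u_1,\ldots,u_s$ is a basis of $\Lambda$ and
$$
    \delta_j\in\Lambda_{j-1}\quad\text{for all } j,\qquad\text{where }\Lambda_j\coloneqq\langle t,u_1,\ldots,u_j\rangle .
$$
Then $F=Z/\ker t$ is a Bott manifold with an action of $S^1=T/\ker t$, and $R=H_T^*(Z)=H^*_{S^1}(F)$.
The square-free monomials in the $u_j$ form a $\Z[t]$-basis of $R$, and $Q\cap\Sym^2\Lambda_j$ is spanned by the first $j$ products.
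If $\beta_j\in\Lambda^*$ denotes the coefficient of $u_j$, it follows that
\begin{equation}\label{eq:derivative}
    \partial_{\beta_j}f=f(\beta_j)\,w_j\qquad\text{for }f\in Q\cap\Sym^2\Lambda_j,\ j\geq1 .
\end{equation}

The functions $|\zeta_j|^2$ map $Z$ onto a cube.
A face $\tau$ of the cube is defined by the vanishing of some coordinates, and $D_\tau\in R$ denotes the product of their weights.
For a set $S$ of vertices, let $Z_S$ be the preimage of the union of the faces all of whose vertices lie in $S$.
For a vertex $\sigma$, let $c_j(\sigma)\in\{u_j,v_j\}$ be the weight of the coordinate that does not vanish at $\sigma$.

In a tower, $t,c_1(\sigma),\ldots,c_s(\sigma)$ is a basis.
So there is a unique $p_\sigma\in\Lambda^*$ that kills all $c_j(\sigma)$ and has $p_\sigma(t)=1$.
Let $\Gamma$ be the set of all $p_\sigma$.
The zero set of $Q$ is the union of the lines through $\Gamma$, so up to signs $\Gamma$ depends only on $Q$.
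The vertices with $p_\sigma=p$ form a face, which corresponds to a fixed component $F_p$ of $F$.
A class $x\in\Lambda$ restricts to an element of $p(x)t+H^2(F_p)$ in $H^*_{S^1}(F_p)=H^*(F_p)[t]$.

We call $x\in\Lambda$ \emph{simple} if $p(x)=\pm1$ for some $p\in\Gamma$, and we call the $j$th pair simple if $w_j$ is simple.
Changing the signs of some $u_j$ or $v_j$ affects neither the $p_\sigma$ nor the simplicity of a pair.

Now write a toric manifold $X$ as a Cox quotient $U/\Hom(\Lambda,\C^*)$.
Here $\Lambda=H^2(X)$, and the weights of the coordinates on $U$ are the classes of the invariant prime divisors.
Then $X$ is a Bott quotient precisely when the following hold:
\begin{enumerate}[label=(Q\arabic*)]
    \item $\Lambda$ has rank $s+1$, and the two-element minimal nonfaces of the fan are $s$ disjoint pairs;
    \item in a suitable order, the divisor classes of these pairs form a tower;
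    \item the remaining $k=n-s+1$ divisor classes $x_1,\ldots,x_k$ equal its root.
\end{enumerate}
Under (Q1), the map $R\to H^*(X)$ is surjective, and it is bijective in polynomial degrees at most two.
Let $V=\C^k$ be the representation with weights $x_1,\ldots,x_k$.

The next description is a toric form of the description of complete $\C^*$-quotients by Bia{\l}ynicki-Birula and Sommese~\cite{BBS}.

\begin{lemma}\label{lem:S}
    Suppose that $n\geq3$, that $X$ satisfies \textup{(Q1)}, and that its pairs form a tower after some sign changes.
    There is a nonempty set $S$ of vertices, with $S^c\neq\emptyset$ if $k=0$, such that
    $$
        U\cap(Z\times V)=(Z\times V)\setminus(A\cup B),\qquad A=Z_S\times0,\quad B=Z_{S^c}\times V .
    $$
    It has the following properties.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item Whether $\sigma\in S$ depends only on the coordinates of $\sigma$ in the directions of the simple pairs.
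        \item Whether $\sigma\in S$ depends only on $p_\sigma$. Hence we may regard $S$ as a subset of $\Gamma$.
        \item For $p\in S$, we have $p(x_1)=\cdots=p(x_k)=\pm1$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Identify a face of the cube with its set of vanishing coordinates, and let $I$ be the set of coordinates of $V$.
    The underlying sphere $K$ of the fan is a mod~$2$ cycle of codimension one in the complex with facets $\sigma\cup I$.
    That complex is a ball or a sphere, so $K$ is the boundary of $\sum_{\sigma\in S}\sigma\cup I$ for some $S$.
    Thus the facets of $K$ are the sets $\sigma\cup I\setminus\{i\}$ with $\sigma\in S$ and $i\in I$, and the sets $\tau\cup I$ where $\tau$ is an edge of the cube joining $S$ to $S^c$.
    This gives the description of $U$.

    The weights outside a facet form a basis of $\Lambda$.
    So if an edge in the direction $j$ joins $S$ to $S^c$, then $p_\sigma(w_j)=\pm1$ at both of its ends.
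    This proves (a).
    It also proves (b), because $p(w_j)=0$ for every direction $j$ of the face $F_p$.
    For the same reason $p_\sigma(x_i)=\pm1$ when $\sigma\in S$.
    These values agree because $\pm p_\sigma$ is the wall relation between any two of the facets $\sigma\cup I\setminus\{i\}$.
\end{proof}

\begin{lemma}\label{lem:Omega}
    Suppose that $n\ge3$ and that $X$ satisfies \textup{(Q1)} and \textup{(Q2)}.
    Then $A$ has compact invariant neighborhoods $\Omega_c\subset Z\times V$, $c\in\R$, with smooth boundary and $\partial\Omega_c/T\cong X$.
    They shrink to $A$ as $c\to-\infty$ and exhaust the complement of $B$ as $c\to\infty$.
    The inclusions between them are equivariant homotopy equivalences.
\end{lemma}
\begin{proof}
    Let $H$ be the kernel of the root $t$ in $\Hom(\Lambda,\R_{>0})$.
    By the triangular form of a tower, each $H$-orbit in $U$ meets $Z\times V$ exactly once, and transversally.
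    Hence $M=(Z\times V)\setminus(A\cup B)$ is $U/H$, and $M/T$ is a principal $\R_{>0}$-bundle over $X$.
    Fix a trivialization $M/T\cong X\times\R$.

    Let $N$ be a compact invariant neighborhood of $A$ disjoint from $B$.
    Its frontier is a compact subset of $M$.
    So each of the two ends of $M$ lies either inside $N$ or outside $N$.
    Neither $M\cap N$ nor $M\setminus N$ is relatively compact in $M$, so exactly one end lies inside.
    It is the same end for all $N$, say the negative one.
    Let $\Omega_c$ be the union of $A$ and the preimage of $X\times(-\infty,c]$.
\end{proof}

\section{Equivariant diffeomorphisms of towers}\label{sec:towers}

In this section we prove the following statement.

\begin{proposition}\label{prop:towers}
    Consider two towers in $\Lambda$ with the same $Q$, possibly with different roots.
    Their manifolds $Z$ and $Z'$ can be identified by a $T$-equivariant diffeomorphism with the following property.
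    For each point $z$ there is a point $z^0$ with infinite stabilizer such that every coordinate of a simple pair, of either tower, that vanishes at $z$ also vanishes at $z^0$.
\end{proposition}

If the roots agree, the diffeomorphism descends to the Bott manifolds.
For trivial circle actions this is the theorem of \cite{CHJ}, and the first two moves below are versions of the operations on Bott matrices used there.
Each move replaces a tower by another tower with the same $Q$.
\begin{enumerate}[label=(M\arabic*)]
    \item Reorder the pairs, change the signs or the order of their members, or change the root, provided that the result is a tower.
    \item Keep $w_j$ and replace $\delta_j$ by $\gamma\in\Lambda_{j-1}$, where $\gamma^2=\delta_j^2$ in $R$ and $\gamma\equiv\delta_j \bmod 2\Lambda$.
    \item If $w_j=2\delta_{j+1}$, put $y=\delta_j/2\in\Lambda_{j-1}$. Replace the $j$th pair $(\delta_{j+1}+y,\delta_{j+1}-y)$ by $(w_{j+1}+y,w_{j+1}-y)$, and the next pair by $(u_{j+1},-v_{j+1})$.
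\end{enumerate}

\begin{lemma}\label{lem:moves}
    Two towers in $\Lambda$ with the same $Q$ are connected by a sequence of moves.
\end{lemma}
\begin{proof}
    We use induction on $s$, the case $s=0$ being clear.
    Mark the data of the second tower by primes, and put $\beta=\beta'_s$ and $w=w'_s$, so that $\beta(w)=2$.
    Let $\ell$ be minimal with $w\in\Lambda_\ell$.

    Put $a=\beta(u_j)$ and $b=\beta(v_j)$.
    By \eqref{eq:derivative} for the second tower, $bu_j+av_j=ab\,w$.
    If $ab=0$, then $a=b=0$.
    Otherwise $1/a+1/b=\beta_j(w)$ is an integer.
    So each pair of the first tower is of one of three types:
    \begin{enumerate}[label=(\roman*)]
        \item $a=b=0$;
        \item $a=-b\neq0$ and $\delta_j=aw$, in which case $j>\ell$;
        \item $a=b\in\{\pm1,\pm2\}$ and $w_j=aw$, in which case $j=\ell$.
    \end{enumerate}

    Suppose first that $w_\ell=\pm w$. By (M1), assume $w_\ell=w$.
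    For each pair of type (ii), replace $\delta_j=aw_\ell$ by $a\delta_\ell$ using (M2).
    Now $\beta$ kills $\delta_\ell$ and all the other pairs.
    Hence we may take $t-\beta(t)u_\ell$ as the root and move the $\ell$th pair to the end, after which $\Lambda_{s-1}=\ker\beta=\Lambda'_{s-1}$.
    One more move (M2) makes the last pairs equal.
    The remaining pairs form two towers in $\ker\beta$ whose products span $Q\cap\Sym^2(\ker\beta)$, so induction applies.

    It remains to reduce to this case, so assume that no $w_j$ equals $\pm w$.
    Choose $\delta\in\ker\beta$ with $\delta^2=w^2$ in $R$ and $\delta\equiv w\bmod2\Lambda$, lying in $\Lambda_j$ with $j$ as small as possible.
    Such elements exist, since $\delta'_s$ is one.
    Then $f=(w^2-\delta^2)/4$ is a nonzero element of $Q$.

    We claim that $j>\ell$.
    Otherwise $f\in\Sym^2\Lambda_\ell$, so $\ell\geq1$, and applying $\beta$ to \eqref{eq:derivative} gives $\beta_\ell(w)=f(\beta_\ell)\beta(w_\ell)$.
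    As $\beta_\ell(w)\neq0$, the $\ell$th pair is of type (iii), with $w_\ell=\pm2w$.
    But then $\beta_\ell(w)=\pm1$ and $\beta(w_\ell)=\pm4$, which is absurd.

    Now \eqref{eq:derivative} gives $\delta=cw_j$, where $c=\beta_j(\delta)/2$ is an integer.
    If the $j$th pair were of type (i), then $c\delta_j$ would contradict the minimality of $j$.
    So $\delta_j=aw$, and
    $$
        w^2=c^2a^2w^2\text{ in }R\wideand w\equiv ca\,w\bmod2\Lambda .
    $$
    If $w^2\neq0$, then $a=\pm1$.
    If $w^2=0$, then $w\notin2\Lambda$, since otherwise we could have taken $\delta=0$; hence $a$ is odd.
    In both cases (M2) lets us assume $\delta_j=w$, and then (M1) lets us assume $j=\ell+1$.

    If $w_\ell=\pm2w$, a sign change and (M3) produce a tower with $w_{\ell+1}=w$.
    Otherwise $\beta$ kills the first $\ell$ pairs, so $\beta(t)\neq0$ and $\delta_i\in\langle u_1,\ldots,u_{i-1}\rangle$ for $i\leq\ell$.
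    Choose a new root that extends $u_1,\ldots,u_\ell$ to a basis of $\Lambda_{\ell+1}\cap\ker\beta$, and change the sign of $v_{\ell+1}$.
    Since $\beta(u_{\ell+1})=1=-\beta(v_{\ell+1})$, the result is again a tower with $w_{\ell+1}=w$.
\end{proof}

The moves are realized by the following rotation.
Let $(\xi,\eta)\colon Z\to S^3$ be equivariant of weights $(a,b)$, and let $(\zeta,\omega)$ have weights $(u,v)$ with $u-v=a+b$.
Then
\begin{equation}\label{eq:rotation}
    (\zeta,\omega)\longmapsto(\overline\eta\zeta-\xi\omega,\ \overline\xi\zeta+\eta\omega)
\end{equation}
is unitary, and the new pair has weights $(v+a,v+b)$.
For $m<0$, we let $\xi^m$ stand for $\overline\xi{}^{-m}$.
The next lemma is an equivariant form of a theorem of Ishida~\cite{Ishida}.
Its failure on general toric manifolds is the source of the examples in \cite{FGIL}.

\begin{lemma}\label{lem:zero}
    In a tower, let $a,b\in\Lambda_j$ satisfy $ab=0$ in $R$.
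    Then there is a smooth equivariant map $Z\to S^3$ of weights $(a,b)$ that depends only on the first $j$ factors.
\end{lemma}
\begin{proof}
    If $a$ or $b$ is zero, take a constant map.
    Otherwise take $j$ minimal, so that $j\geq1$, and put $m=\beta_j(a)$ and $m'=\beta_j(b)$.
    By \eqref{eq:derivative}, $m'a+mb=mm'w_j$.
    Hence $mm'\neq0$, and
    \begin{equation}\label{eq:zero}
        a=m(v_j+a_0),\qquad b=m'(v_j+b_0),\qquad a_0+b_0=\delta_j,\qquad a_0b_0=0
    \end{equation}
    with $a_0,b_0\in\Lambda_{j-1}\otimes\Q$.
    Let $d$ be the least positive integer with $da_0\in\Lambda$. It divides $m$ and $m'$.
    By induction there is a map of weights $(da_0,db_0)$.
    Apply \eqref{eq:rotation} with this map to $(\zeta_j^d,\omega_j^d)$, raise the two components to the powers $m/d$ and $m'/d$, and normalize.
\end{proof}

To control the zeros of the coordinates, we must choose the rotations for simple pairs coherently.
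For simple $x,y\in\Lambda$, write $x\sim y$ if $x^2=y^2$ in $R$ and $x\equiv y\bmod2\Lambda$.

\begin{lemma}\label{lem:classes}
    Let $x\sim y$ with $y\neq\pm x$, and let $j$ be minimal with $x,y\in\Lambda_j$.
    Then $w_j$ is simple, and
    $$
        x=ma+m'b,\qquad y=ma-m'b,\qquad a+b=w_j\sim a-b\in\Lambda_{j-1},
    $$
    for some primitive $a,b\in\Lambda$ and nonzero integers $m,m'$.
    Moreover, either one of $x,y$ is $\pm w_j$ and the other lies in $\Lambda_{j-1}$, or the equivalence class of $x$ meets $\Lambda_j$ in $\{\pm x,\pm y\}$ and does not meet $\Lambda_{j-1}$.
\end{lemma}
\begin{proof}
    Apply \eqref{eq:zero} to $(x+y)/2$ and $(x-y)/2$, and now write $a=v_j+a_0$ and $b=v_j+b_0$.
    Choose $p\in\Gamma$ with $p(x)=\pm1$.
    Since $p(a)p(b)=0$, this value is $m\,p(w_j)$ or $m'p(w_j)$.
    So $w_j$ is simple, and one of $m,m'$ is $\pm1$.
    Hence $a$ and $b$ are integral, and they are primitive because $\beta_j(a)=\beta_j(b)=1$.

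    With $\gamma=a-b$, $\lambda=(m+m')/2$, and $\mu=(m-m')/2$, we have
    $$
        x=\lambda w_j+\mu\gamma\wideand y=\mu w_j+\lambda\gamma .
    $$
    If $\lambda\mu=0$, then $|m|=|m'|=1$ and the first alternative holds.
    Otherwise neither $x$ nor $y$ lies in $\Lambda_{j-1}$.
    The class $x$ determines $\lambda$ and $\mu\gamma$, and $\gamma^2=w_j^2\neq0$ then determines $\mu$ up to sign.
    So $y$ is, up to sign, the only partner of $x$ in $\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:towers}]
    For $x\sim y$, a \emph{frame of type $(x,y)$} is a smooth map $Z\to\SU(2)$ whose first row has weights $((x-y)/2,(x+y)/2)$.
    The product of frames of types $(x,y)$ and $(y,y')$ is a frame of type $(x,y')$.
    The constant frames of type $(x,-x)$ are the antidiagonal matrices.
    A simple pair of a tower gives the frame $q_j$ of type $(w_j,\delta_j)$ with first row $(\omega_j,\zeta_j)$.

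    We first construct frames $g_{x,y}$, for all $x\sim y$, with three properties.
    \begin{enumerate}[label=(F\arabic*)]
        \item $g_{x,y}g_{y,y'}=g_{x,y'}$, and $g_{x,-x}$ is constant.
        \item If $x+y$ and $x-y$ are nonzero multiples of primitive vectors $a$ and $b$, then $g_{x,y}$ is a function of $g_{a+b,a-b}$, and at each point the two have the same vanishing entries.
        \item $g_{w_j,\delta_j}=q_j$ for each simple pair.
    \end{enumerate}
    Given (F1), condition (F2) is unaffected by interchanging $x$ and $y$ or by changing the signs of $x,y,a,b$.
    We proceed along $\Lambda_0\subset\Lambda_1\subset\cdots$, choosing the constant frames freely subject to $g_{-x,x}=g_{x,-x}^{-1}$.
    By Lemma~\ref{lem:classes}, the step from $\Lambda_{j-1}$ to $\Lambda_j$ adds $\pm w_j$ to the class of $\delta_j$ when that is simple, and otherwise only creates new classes $\{\pm x\}$ or $\{\pm x,\pm y\}$.
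    On the class of $w_j$, the frames are prescribed by (F1) and (F3).
    For a new class $\{\pm x,\pm y\}$, let $(\eta,\xi)$ be the first row of $g_{a+b,a-b}$, in the notation of Lemma~\ref{lem:classes}.
    We take the normalization of $(\eta^{m'},\xi^m)$ as the first row of $g_{x,y}$.

    Only (F3) refers to the tower.
    For any tower satisfying (F3), the same induction shows that $g_{x,y}$ depends only on its first $j$ factors when $x,y\in\Lambda_j$.

    Next we realize the moves of Lemma~\ref{lem:moves} by equivariant changes of coordinates on $Z$, keeping the frames fixed and preserving (F3).
    For (M1), we permute the factors and conjugate or interchange coordinates, except that for a simple pair we take the frame prescribed by (F3) as the new factor.
    That frame is $q_j^{\pm1}$ multiplied by constants.
    For (M2) applied to a simple pair, we replace $q_j$ by $g_{w_j,\gamma}=q_j\,g_{\delta_j,\gamma}$.
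    For (M2) applied to any other pair, we use \eqref{eq:rotation} and Lemma~\ref{lem:zero} with weights $(\delta_j\pm\gamma)/2$.
    In both cases the $j$th factor is rotated by a function of the earlier ones, so we obtain a diffeomorphism.

    In (M3), neither the old nor the new $j$th pair is simple, since their sums lie in $2\Lambda$.
    Apply \eqref{eq:rotation} to $(\zeta_j,\overline\omega_j)$, using the normalization of $(\zeta_{j+1}^2,\overline\omega_{j+1}^2)$, and conjugate the second component.
    This gives the required weights $(w_{j+1}+y,w_{j+1}-y)$.
    Then treat the next pair as in (M1).
    At the end, $Z$ is identified with $Z'$, and (F3) holds for both towers.

    Finally, fix $z\in Z$.
    We choose the factors of $z^0$ in the first tower one at a time, each with a vanishing coordinate, so that
    \begin{equation}\label{eq:special}
        g_{x,y}(z)\text{ is diagonal}\quad\Longrightarrow\quad g_{x,y}(z^0)\text{ is diagonal}.
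    \end{equation}
    By (F1)--(F3) and induction, each frame is then diagonal or antidiagonal at $z^0$.
    Suppose that \eqref{eq:special} holds in $\Lambda_{j-1}$.
    If $w_j$ is simple and $g_{w_j,y}(z)$ is diagonal for some $y\in\Lambda_{j-1}$, choose $q_j(z^0)$ so that $g_{w_j,y}(z^0)$ is diagonal.
    For any other such $y'$, the frame $g_{y,y'}$ is diagonal at $z$, hence at $z^0$, so the same choice works for $y'$.
    Otherwise choose the $j$th factor freely.
    By (F2) and Lemma~\ref{lem:classes}, \eqref{eq:special} now holds in $\Lambda_j$.

    Replacing $y$ by $-y$ gives the same implication for antidiagonal matrices.
    The point $z^0$ lies over a vertex of the cube, so its stabilizer is a circle.
    By (F3) for both towers, it has the required property.
\end{proof}

\section{Construction of the diffeomorphism}\label{sec:construction}

Let $X$ and $X'$ be as in Theorem~\ref{thm:main}, and identify their cohomology rings by the given isomorphism.
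We keep the notation of Section~\ref{sec:quotients} for $X$ and use primes for $X'$.
The representation $V$ has all its weights equal to $t$, and we write $x_1,\ldots,x_k$ for the weights of $V'$.

The two-element minimal nonfaces of $X'$ give a basis of $Q=\ker(\Sym^2\Lambda\to H^4)$, so there are $s$ of them.
They are disjoint, since otherwise the zero set of $Q$ would contain a plane.
Thus $X'$ satisfies (Q1).

Modulo any prime, $t$ and $Q$ have no common nontrivial zero.
Hence $t,c'_1(\sigma),\ldots,c'_s(\sigma)$ is a basis for every vertex $\sigma$.
So $Z'/\ker t$ is a quasitoric manifold over the cube with cohomology ring $R/(t)=H^*(F)$.
By a theorem of Choi and Suh~\cite{CS}, a quasitoric manifold with the cohomology ring of a Bott manifold is equivalent to a Bott manifold.
In our terms, the pairs of $X'$ form a tower with root $t$ after reordering and sign changes.
Therefore Lemma~\ref{lem:S} applies to $X'$ and gives a subset $S'\subset\Gamma$.

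\begin{proposition}\label{prop:data}
    With this notation, the following hold.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $S'=S$, after replacing $S'$ by its complement if necessary when $k=0$.
        \item $Z\times V$ and $Z\times V'$ are isomorphic as real $T$-vector bundles over $Z$.
        \item $X'$ satisfies \textup{(Q2)}.
    \end{enumerate}
\end{proposition}
\begin{proof}
    (a) Write $R_\Q=R\otimes\Q$.
    By localization, $R_\Q[t^{-1}]=\prod_{p\in\Gamma}H^*(F_p;\Q)[t^{\pm1}]$.
    Let $1_S$ be the idempotent of the factors in $S$, and put
    $$
        \theta=\frac{1_S}{t^k}\wideand\theta'=\frac{1_{S'}}{x_1\cdots x_k}.
    $$
    The second element is defined by Lemma~\ref{lem:S}(c).
    Neither lies in $R_\Q$.

    Suppose that $\vartheta\in R_\Q[t^{-1}]$ has degree $-k$ and that $\int_F\vartheta y=0$ for all $y\in R$ of degree $n=s+k-1$.
    Then the integral also vanishes for $y$ of smaller degree, and it lies in $\Q[t]$ for $y$ of larger degree.
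    By equivariant Poincar\'e duality, $\vartheta\in R_\Q$.
    In particular, $y\mapsto t\int_F\theta'y$ is a nonzero functional in degree $n$.

    This functional factors through $H^{2n}(X')$; this is a form of Kalkman's formula~\cite{Kalkman}.
    Indeed, if $p$ is not $p_\sigma$ for any vertex $\sigma$ of a face $\tau$, then some factor of $D'_\tau$ has its partner invertible at $p$, so $D'_\tau$ vanishes in the $p$th factor.
    By Lemma~\ref{lem:S}, the kernel of $R\to H^*(X')$ is generated by the $D'_\tau$ with all vertices of $\tau$ outside $S'$, and the $x_1\cdots x_kD'_\tau$ with all vertices in $S'$.
    Multiplication by $\theta'$ kills the former and sends the latter to $D'_\tau$.
    So it sends the degree $n$ part of the kernel into the degree $s-1$ part of $R$, on which $\int_F$ vanishes.

    The same applies to $\theta$ and $X$.
    Hence $\theta-\kappa\theta'\in R_\Q$ for some $\kappa\in\Q^\times$.
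    If $k\geq1$, this element has negative degree, so it is zero.
    If $k=0$, it is constant, and Lemma~\ref{lem:S} is symmetric in $S'$ and its complement.
    This proves (a).
    For $k=0$, part (b) is trivial and (c) is assumed, so let $k\geq1$ from now on.

    (b) For $p\in S$, write $x_i|_{F_p}=\varepsilon_pt+\nu_i$ with $\varepsilon_p=\pm1$ and $\nu_i\in H^2(F_p)$.
    The identity $\theta=\kappa\theta'$ gives
    $$
        \varepsilon_p^k=\kappa\wideand\prod_i(1+\nu_i)=1 .
    $$
    Put $t'=\frac1k\sum_ix_i$ and $y_i=x_i-t'$.
    On $F_p$, these restrict to $\varepsilon_pt$ and $\nu_i$.
    By the proof of (a) and Poincar\'e duality, an element of $R_\Q$ that vanishes on every $F_p$ with $p\in S$ is zero in $H^*(X;\Q)$.
    If it has degree at most two, it is therefore zero in $R_\Q$.
    We conclude that
    $$
        t'^2=t^2,\qquad \sum_iy_i^2=0,\qquad\text{and}\qquad t'=\pm t\ \text{ if $k$ is odd}.
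    $$

    The second equation shows that each $y_i$ vanishes on all of $\Gamma$.
    Suppose that a linear form in $\Lambda_j\otimes\Q$ vanishes on $\Gamma$ and involves $u_j$.
    Comparing vertices adjacent in the direction $j$, we see that $\delta_j$ vanishes on $\Gamma$, and hence so do $u_j$ and $v_j$.
    By descending induction, the forms vanishing on $\Gamma$ are spanned by the pairs vanishing on $\Gamma$.

    These pairs define a Bott manifold $F_0$ and a $T$-invariant projection $Z\to F_0$, and $y_i\in H^2(F_0;\Q)$.
    A face of $F_p$ maps diffeomorphically onto $F_0$, so $H^*(F_0)\to H^*(F_p)$ is split injective.
    Thus the $y_i$, and hence $t'$, are integral, and $\prod_i(1+y_i)=1$ in $H^*(F_0)$.
    By Choi--Masuda--Suh~\cite{CMS}, a sum of line bundles over a Bott manifold with trivial total Chern class is trivial.
    So $Z\times V'$ is isomorphic to the bundle all of whose $k$ weights equal $t'$.

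    If $k$ is odd, this proves (b).
    If $k$ is even, conjugate half of the coordinates.
    Then Lemma~\ref{lem:zero} for $(t+t',t-t')$ and the rotation \eqref{eq:rotation} turn each pair of weights $(t,-t)$ into $(t',-t')$.

    (c) We show that $t'$ is a root, with no sign changes.
    Put
    $$
        e(\sigma)=\det\bigl(t',c'_1(\sigma),\ldots,c'_s(\sigma)\bigr)=p_\sigma(t')\det\bigl(t,c'_1(\sigma),\ldots,c'_s(\sigma)\bigr)=\pm1 .
    $$
    We claim that $e$ is a product of functions of the individual coordinates of $\sigma$.
    Work in the tower with root $t$ obtained from the pairs of $X'$ by sign changes.
    The last determinant is such a product by triangularity.
    So is $p_\sigma(x)$ whenever $x^2\in\Q^\times t^2$.
    Indeed, if $x\in\Lambda_j\setminus\Lambda_{j-1}$ with $j\geq1$, then $x$ is a multiple of $w_j$ by \eqref{eq:derivative}.
    We have $p_\sigma(w_j)=\pm p_\sigma(\delta_j)$, with a sign depending only on the $j$th coordinate, and induction applies to $\delta_j$.
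    This proves the claim.

    The sets $\sigma\cup I\setminus\{1\}$ with $\sigma\in S'$ are maximal cones of $X'$, and $p_\sigma(x_1)=p_\sigma(t')$.
    The wall relations between these cones show that $e$ is constant along every edge with both ends in $S'$.
    The elements of $S'$ are the facets of the link of $I\setminus\{1\}$ that lie outside the star of $1$.
    The complement of a star in a sphere is connected, so $S'$ is connected by edges.
    It also meets every facet of the cube, because every coordinate corresponds to a ray.
    Hence $S'$ contains an edge in every direction, and $e$ is constant.

    Modulo $t'$, the matrix expressing the $v'_j$ in the basis $u'_j$ therefore has all principal minors equal to one.
    Such a matrix is unipotent triangular after reordering, because a shortest cycle of nonzero off-diagonal entries would give a principal minor different from one; compare \cite{MP}.
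\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Propositions~\ref{prop:towers} and~\ref{prop:data}, we may identify $Z'\times V'$ with $Z\times V$ as real $T$-vector bundles.
    We first show that
    \begin{equation}\label{eq:disjoint}
        A\cap B'=\emptyset\wideand A'\cap B=\emptyset .
    \end{equation}
    Suppose that $z\in Z_S\cap Z'_{S^c}$, and take $z^0$ as in Proposition~\ref{prop:towers}.
    By Lemma~\ref{lem:S}(a), also $z^0\in Z_S\cap Z'_{S^c}$.
    In either cube, the circle fixing $z^0$ is generated by $p_\sigma$, where $\sigma$ is any vertex of the smallest face containing the image of $z^0$.
    This element of $\Gamma$ would lie in both $S$ and $S^c$, a contradiction.
    The other equality is symmetric.

    By \eqref{eq:disjoint} and Lemma~\ref{lem:Omega}, we can choose $\Omega=\Omega_c$ and $\Omega'=\Omega'_{c'}$ with $\Omega'\subset\Int\Omega$.
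    A point of $\Omega$ with nontrivial stabilizer lies in $A$.
    It also lies in $A'\cup B'$, and hence in $A'\subset\Int\Omega'$.
    Therefore
    $$
        W=(\Omega\setminus\Int\Omega')/T
    $$
    is a smooth compact cobordism between $X$ and $X'$.

    The map $R=H^*_T(Z\times V)\to H^*_T(\partial\Omega)=H^*(X)$ is surjective.
    So the restriction to $\partial\Omega$ of any class on $\Omega$ extends over the complement of $\Int\Omega$.
    By the Mayer--Vietoris sequence, $R\to H^*_T(\Omega)$ is surjective, and likewise $R\to H^*_T(\Omega')$.
    The two kernels do not depend on $c$ and $c'$.
    By \eqref{eq:disjoint}, a small $\Omega_c$ also lies in a large $\Omega'_{c'}$, so each kernel contains the other.
    Hence $H^*_T(\Omega)\to H^*_T(\Omega')$ is an isomorphism.
    Excision gives $H^*(W,X')=0$, and duality gives $H_*(W,X)=0$.

    The Borel construction of $Z\times V$ is simply connected.
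    Up to homotopy, it is obtained from $W$ by attaching two connected spaces along the simply connected manifolds $X$ and $X'$.
    By van Kampen's theorem, $W$ is simply connected.
    Thus $W$ is a simply connected $h$-cobordism of dimension $2n+1\geq7$, and it is a product~\cite{Milnor}.

    Each character in $\Lambda$ defines a line bundle on $W$, whose first Chern class restricts to the corresponding classes of $X$ and $X'$.
    So the resulting diffeomorphism $X'\to X$ induces the given isomorphism on $H^2$, and hence on the whole ring.
\end{proof}

\section{Rigidity across bistellar moves}\label{sec:flips}

It remains to recognize the flips of Bott manifolds as Bott quotients.

\begin{proof}[Proof of Corollary~\ref{cor:flip}]
    The minimal nonfaces of a Bott manifold of dimension $n$ are $n$ disjoint pairs.
    The wall relation of the flipped curve equates the sum of the ray generators in one pair $P$ with the sum over a set $L$ that contains one ray from every other pair.
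    The two divisors in the first stage of the Bott manifold have the same class $t$.
    Every pair other than $P$ has two different intersection numbers with the curve, so the first stage is $P$.
    The other $n-1$ pairs thus form a tower with root $t$.

    The flip is the bistellar move $\Delta_L*\partial\Delta_P\rightsquigarrow\partial\Delta_L*\Delta_P$, and it does not change the rays.
    The minimal nonfaces of $X$ are these $n-1$ pairs, the set $L$, and the sets $P\cup\{i\}$ with $i\notin P\cup L$.
    Since $|L|=n-1\geq3$, conditions (Q1)--(Q3) hold with $k=2$, and Theorem~\ref{thm:main} applies.

    By \cite[Proposition~2.1]{Choi}, $X_{50}$ is such a flip.
    Its even Betti numbers are $1,4,7,4,1$.
    The signature of a toric fourfold is the alternating sum of these numbers, which here equals $1$.
    So a diffeomorphism between $X_{50}$ and another toric manifold preserves the complex orientation.
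\end{proof}

\begin{remark}
    Conditions (Q1)--(Q3) involve only the rays and the two-dimensional cones.
    Hence Corollary~\ref{cor:flip} remains true after any further bistellar moves that keep these cones and lead to a smooth fan, whatever the dimensions of their centers.
    For example, the diagonal action on $F=(\CP^1)^s$ gives, for every even $n\geq4$, the Fano variety with ray generators $\pm e_1,\ldots,\pm e_n,\ e_1+\cdots+e_n$ (with $k=1$), and the one with the additional generator $-(e_1+\cdots+e_n)$ (with $k=0$).
\end{remark}

\end{document}
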